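\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Asc}{\operatorname{Asc}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\bottom}{\hat{0}}
\newcommand{\tp}{\hat{1}}
\newcommand{\lft}{\mathfrak{l}}
\newcommand{\rgt}{\mathfrak{r}}

\begin{document}

\title[Schur coefficients of flag-symmetric posets]{The Schur coefficients of flag-symmetric Cohen-Macaulay posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

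\begin{abstract}
The chains of a graded poset are enumerated by a quasisymmetric function, and the poset is called flag-symmetric when this function is symmetric. In this paper we use Yamanouchi words to prove a left rule and a right rule, each of which identifies certain Schur coefficients of a flag-symmetric Cohen-Macaulay poset with entries of its flag $h$-vector. We then show that no other Schur coefficient is forced to be nonnegative: the remaining ones can take any integer values, simultaneously, even for lattices. This disproves a 1996 conjecture of Stanley. We also disprove its weaker versions for locally rank-symmetric and for locally self-dual posets.
\end{abstract}

\maketitle

\section{Introduction}
A basic invariant of a graded poset $P$ of rank $n$ is its flag $f$-vector, which counts chains according to the ranks they visit. The same information is carried by the flag $h$-vector $\beta_P$. When $P$ is Cohen-Macaulay the numbers $\beta_P(S)$ are Betti numbers of rank-selected subposets, and so they are nonnegative \cite{BGS}. Ehrenborg \cite{Ehrenborg} assembled them into the quasisymmetric function
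\begin{align*}
F_P=\sum_{S\subseteq [n-1]}\beta_P(S)\cF_S,
\end{align*}
where the $\cF_S$ are the fundamental quasisymmetric functions of Gessel \cite{Gessel}.

Stanley \cite{Stanley-flag} called $P$ flag-symmetric if $F_P$ is a symmetric function. In this case there is a second expansion
\begin{align*}
F_P=\sum_{\lambda\vdash n}c_\lambda(P)s_\lambda
\end{align*}
into Schur functions, and we call the integers $c_\lambda(P)$ the Schur coefficients of $P$. He proved that $P$ is flag-symmetric whenever all of its intervals are rank-symmetric, and that the flag-symmetric distributive lattices are the products of chains. Using work of Regonati \cite{Regonati}, he also showed that $F_P$ is Schur positive for locally rank-symmetric modular lattices, where Kostka-Foulkes polynomials appear. Further Schur positive examples are the noncrossing partition lattices \cite{Stanley-parking} and the posets of shuffles \cite{SimionStanley}. In \cite[Section 2]{Stanley-flag} Stanley conjectured that \emph{$F_P$ is Schur positive for every flag-symmetric Cohen-Macaulay poset $P$}. He allowed that it might be necessary to assume that $P$ is locally rank-symmetric, or even locally self-dual. We know of no earlier proof or counterexample for any of the three versions.

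The conjecture asks for positivity in a quasisymmetric basis to be converted, by symmetry alone, into Schur positivity. Bessenrodt, Tewari and van Willigenburg \cite{BTvW} carried out such a conversion for skew quasisymmetric Schur functions. Their idea is to read the coefficient of $s_\lambda$ from one quasisymmetric basis element that occurs in no other Schur function. They choose this element at either of two mirror-image extremes, where a Yamanouchi condition governs the count. The idea does not apply verbatim here, since distinct Schur functions share fundamental quasisymmetric functions. However, if the M\"obius function of $P$ vanishes on all intervals of rank greater than $k$, then only partitions with at most $k$ parts compete, and some of these can be isolated.

\begin{remark}
The flag $h$-vectors of completely balanced Cohen-Macaulay \emph{complexes} were characterized by Bj\"orner, Frankl and Stanley \cite{BFS}. Their theorem does not decide the conjecture, because the complexes it provides need not be order complexes. In a poset, transitivity creates chains that pass through several of the pieces being assembled, and most of the work in Section~\ref{sec:realization} goes into controlling these chains.
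\end{remark}

Our aim is to settle Stanley's conjecture one coefficient at a time. In Theorem~\ref{the:rules} we give a \emph{left} rule and a \emph{right} rule, each expressing $c_\lambda(P)$ as a single entry of $\beta_P$ when $\lambda_2\leq \lambda_k+1$. In Theorem~\ref{the:realization} we construct Cohen-Macaulay lattices with prescribed flag $h$-vectors. Together these yield the classification in Theorem~\ref{the:classification}: the coefficients reached by the rules are nonnegative, and all the others are arbitrary. In particular, the conjecture holds for $k=2$ and fails for $k\geq 3$ in every rank $n\geq 4$. With no assumption on the M\"obius function, only the hook coefficients need be nonnegative. A counterexample with $22$ elements is given in Example~\ref{ex:counter}, and the two weaker versions of the conjecture are disproved in Theorem~\ref{the:selfdual}. The posets in that theorem are not lattices, and we do not decide whether a locally self-dual Cohen-Macaulay lattice can have a negative Schur coefficient.

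\section{Background}\label{sec:background}
This section fixes notation and collects the standard results we need. We refer to \cite[Chapter 3]{EC1} for posets and to \cite[Chapter 7]{EC2} for symmetric functions.

\subsection{Partitions and Yamanouchi words}
Let $[n]=\{1,\ldots,n\}$. If $\lambda=(\lambda_1,\lambda_2,\ldots)$ is a partition of $n$ then we write $\lambda\vdash n$. We denote its number of nonzero parts by $\ell(\lambda)$ and its transpose by $\lambda^t$, and we set $\lambda_i=0$ for $i>\ell(\lambda)$. A \emph{hook} is a partition with $\lambda_2\leq 1$.

A word $w=w_1\cdots w_n$ in the positive integers is a \emph{Yamanouchi word} if, for every $i$, each prefix contains at least as many letters $i$ as letters $i+1$. Its \emph{content} $\cont(w)$ is the partition whose $i$-th part is the number of letters $i$. Its \emph{ascent set} is
$$\Asc(w)=\{i\in[n-1]\mid w_i<w_{i+1}\}.$$
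Placing $i$ in row $w_i$ is a bijection from Yamanouchi words of content $\lambda$ to standard Young tableaux of shape $\lambda$. It takes the ascent set of the word to the descent set of the tableau.

\begin{example}
The word $1231211$ is Yamanouchi. It has content $(4,2,1)$ and ascent set $\{1,2,4\}$.
\end{example}

\subsection{Symmetric and quasisymmetric functions}
For $T=\{t_1<\cdots<t_{m-1}\}\subseteq[n-1]$ and $S\subseteq[n-1]$, the \emph{monomial} and \emph{fundamental quasisymmetric functions} of degree $n$ are
$$M_T=\sum_{i_1<\cdots<i_m}x_{i_1}^{t_1}x_{i_2}^{t_2-t_1}\cdots x_{i_m}^{n-t_{m-1}},\qquad \cF_S=\sum_{T\supseteq S}M_T.$$
Each family is a basis for the quasisymmetric functions of degree $n$. In terms of words, the expansion of a Schur function \cite[Theorem 7.19.7]{EC2} reads
\begin{equation}\label{eq:gessel}
s_\lambda=\sum_{w}\cF_{\Asc(w)},
\end{equation}
where $w$ runs over the Yamanouchi words of content $\lambda$. A symmetric function is \emph{Schur positive} if it is a nonnegative linear combination of Schur functions.

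\subsection{Cohen-Macaulay posets}
All our posets are finite and have a least element $\bottom$ and a greatest element $\tp$. We write $\lessdot$ for the cover relation, $\mu$ for the M\"obius function, and $\rho$ for the rank function of a graded poset. If $P$ is graded of rank $n$ and $S\subseteq[n-1]$, let $\alpha_P(S)$ be the number of chains in $P\setminus\{\bottom,\tp\}$ whose set of ranks is $S$. The \emph{flag $h$-vector} of $P$ is given by
$$\beta_P(S)=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\alpha_P(T).$$
We have $\beta_P(\varnothing)=1$ and $\beta_P([n-1])=(-1)^n\mu(\bottom,\tp)$.

The \emph{order complex} $\Delta(P)$ is the simplicial complex of all chains of $P$. We call $P$ \emph{Cohen-Macaulay} if $\Delta(P)$ is Cohen-Macaulay over a fixed field. The choice of field will play no role. A Cohen-Macaulay poset is graded. The \emph{vertical sum} of a sequence of posets is formed by stacking them, identifying the greatest element of each with the least element of the next.

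\begin{lemma}\label{lem:CM}
The following statements hold.
\begin{enumerate}
\item If $P$ is Cohen-Macaulay then so is every interval of $P$. Moreover $\beta_P(S)\geq 0$ for all $S$, and $(-1)^{\rho(y)-\rho(x)}\mu(x,y)\geq 0$ for all $x\leq y$.
\item Modular lattices are Cohen-Macaulay.
\item Links in Cohen-Macaulay complexes, and joins of such complexes, are Cohen-Macaulay. In particular, a vertical sum of Cohen-Macaulay posets is Cohen-Macaulay.
\item If $\Delta$ and $\Delta'$ are Cohen-Macaulay of dimension $d$, and $\Delta\cap\Delta'$ is Cohen-Macaulay of dimension $d$ or $d-1$, then $\Delta\cup\Delta'$ is Cohen-Macaulay.
\end{enumerate}
\end{lemma}

For the first three parts see \cite{Bjorner,BGS}. The last goes back to Hochster \cite{Hochster}, and follows by comparing depths in the Mayer-Vietoris sequence of face rings.

\subsection{Flag-symmetric posets}
For $P$ graded of rank $n$, define
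$$F_P=\sum_{S\subseteq[n-1]}\alpha_P(S)M_S=\sum_{S\subseteq[n-1]}\beta_P(S)\cF_S.$$
We call $P$ \emph{flag-symmetric} if $F_P$ is symmetric, and then $c_\lambda(P)$ denotes the coefficient of $s_\lambda$ in $F_P$. By Equation~\eqref{eq:gessel},
\begin{equation}\label{eq:beta}
\beta_P(S)=\sum_{\substack{w\text{ Yamanouchi}\\ \Asc(w)=S}}c_{\cont(w)}(P).
\end{equation}
A graded poset is \emph{locally rank-symmetric} if the sequence of rank sizes of each interval is a palindrome. It is \emph{locally self-dual} if each interval is isomorphic to its dual. The second property implies the first.

\begin{definition}
A graded poset is \emph{$k$-bounded} if $\mu(x,y)=0$ whenever $x\leq y$ and $\rho(y)-\rho(x)>k$.
\end{definition}

Every graded poset of rank $n$ is $n$-bounded. For Cohen-Macaulay posets, boundedness can be read from $F_P$.

\begin{lemma}\label{lem:bounded}
Let $P$ be a Cohen-Macaulay poset of rank $n$.
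\begin{enumerate}
\item $P$ is $k$-bounded if and only if $\beta_P(S)=0$ for every $S$ that contains $k$ consecutive integers.
\item If $P$ is $k$-bounded and flag-symmetric, then $c_\lambda(P)=0$ whenever $\ell(\lambda)>k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $T\subseteq[n-1]$ we have
\begin{equation}\label{eq:mobius}
\sum_{S\supseteq[n-1]\setminus T}\beta_P(S)=\sum\ \prod_{i=1}^m(-1)^{\rho(y_i)-\rho(y_{i-1})}\mu(y_{i-1},y_i),
\end{equation}
where the sum on the right is over the chains $\bottom=y_0<\cdots<y_m=\tp$ whose interior elements have rank set $T$. Indeed, by Hall's formula for $\mu$ the right side equals $\sum_{U\supseteq T}(-1)^{n-1-|U|}\alpha_P(U)$, and substituting $\alpha_P(U)=\sum_{S\subseteq U}\beta_P(S)$ gives the left side. All terms on both sides are nonnegative by Lemma~\ref{lem:CM}.

The set $[n-1]\setminus T$ contains $k$ consecutive integers exactly when these chains have a step of rank greater than $k$. If $P$ is $k$-bounded then the right side vanishes for every such $T$, and hence so does $\beta_P([n-1]\setminus T)$. Conversely, let $[x,y]$ have rank greater than $k$. Extending $x<y$ by saturated chains down to $\bottom$ and up to $\tp$ exhibits $|\mu(x,y)|$ as a term on the right for such a $T$. So $\mu(x,y)=0$ if the left side vanishes. This proves the first part.

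For the second part, transposing tableaux in Equation~\eqref{eq:gessel} shows that the linear map $\cF_S\mapsto\cF_{[n-1]\setminus S}$ sends $s_\lambda$ to $s_{\lambda^t}$. Thus \eqref{eq:mobius} is the coefficient of $M_T$ in $\sum_\lambda c_\lambda(P)s_{\lambda^t}$, and no monomial of this function has an exponent greater than $k$. Among the $\lambda$ with $c_\lambda(P)\neq 0$, choose the one for which $\lambda^t$ is lexicographically greatest. The monomial with exponent sequence $\lambda^t$ has coefficient $c_\lambda(P)$, so $\ell(\lambda)=\lambda^t_1\leq k$. No other partition in the expansion is longer.
\end{proof}

\section{Left and right rules for flag-symmetric Cohen-Macaulay posets}\label{sec:rules}
In this section we identify a family of Schur coefficients with single entries of the flag $h$-vector. Fix integers $2\leq k\leq n$.

\begin{definition}
A partition $\lambda$ is \emph{$k$-flat} if $\ell(\lambda)\leq k$ and $\lambda_2\leq\lambda_k+1$.
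\end{definition}

In other words, deleting the columns of length $k$ leaves a hook or nothing. Every partition with at most two parts is $2$-flat, and the $n$-flat partitions of $n$ are the hooks.

Given a $k$-flat partition $\lambda\vdash n$, let $j=\lambda_k$, let $d$ be the number of parts greater than $j$, and let $m=jk+d$. Note that $0\leq d<k$, and that $m=n$ if $d=0$. Define
$$S^\lft_\lambda=\{i\in[m-1]\mid k\nmid i\},\qquad S^\rgt_\lambda=\{n-i\mid i\in S^\lft_\lambda\}.$$
We can now state the rules, whose proof closes the section.

\begin{theorem}\label{the:rules}
Let $P$ be a $k$-bounded flag-symmetric Cohen-Macaulay poset of rank $n$, and let $\lambda\vdash n$ be $k$-flat. Then
$$c_\lambda(P)=\beta_P(S^\lft_\lambda)=\beta_P(S^\rgt_\lambda).$$
In particular, $c_\lambda(P)\geq 0$.
\end{theorem}

\begin{remark}
For $k=n$ we recover the familiar fact that the coefficient of $s_{(n-i,1^i)}$ in a symmetric function is its coefficient of $\cF_{[i]}$. The two lemmas below amount to saying that certain ribbon Schur polynomials in $k$ variables are Schur polynomials. Equalities of that kind were studied by van Willigenburg \cite{vW}. We give direct proofs.
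\end{remark}

\begin{example}
Let $k=3$ and $\lambda=(4,2,1)$. Then $j=1$, $d=2$ and $m=5$, and the rules read
$$c_{(4,2,1)}(P)=\beta_P(\{1,2,4\})=\beta_P(\{3,5,6\}).$$
\end{example}

For the rest of the section fix a $k$-flat $\lambda\vdash n$, and consider the words
$$w^\lft=(12\cdots k)^j\;12\cdots d\;1^{n-m},\qquad w^\rgt=1^{n-m}\;12\cdots d\;(12\cdots k)^j,$$
where exponents denote repetition. Both are Yamanouchi words of content $\lambda$. Their ascent sets are $S^\lft_\lambda$ and $S^\rgt_\lambda$, respectively.

\begin{lemma}\label{lem:left}
The only Yamanouchi word of length $n$ with letters in $[k]$ and ascent set $S^\lft_\lambda$ is $w^\lft$.
\end{lemma}

\begin{proof}
Such a word begins with $j$ strictly increasing blocks of length $k$, and each must be $12\cdots k$. If $d=0$ we are done. Otherwise, all $k$ letters have now occurred equally often, so the Yamanouchi condition forces the next $d$ letters, which increase strictly, to be $12\cdots d$. If there is a further letter, the same condition forces it to be $1$ or $d+1$. There are no ascents from position $m$ onwards, so this letter and all later ones equal $1$.
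\end{proof}

\begin{lemma}\label{lem:right}
The only Yamanouchi word of length $n$ with letters in $[k]$ and ascent set $S^\rgt_\lambda$ is $w^\rgt$.
\end{lemma}

\begin{proof}
Such a word ends with $j$ strictly increasing blocks of length $k$, and each must be $12\cdots k$. If $d=0$ we are done. Otherwise, the word begins with $1$ and has no ascent in $[n-m]$, so its first $n-m+1$ letters equal $1$. Each of the next $d-1$ letters exceeds all letters before it, so by the Yamanouchi condition they are $2,\ldots,d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:rules}]
By Lemma~\ref{lem:bounded}, only words with letters in $[k]$ contribute to Equation~\eqref{eq:beta}. For $S=S^\lft_\lambda$ and for $S=S^\rgt_\lambda$, Lemmas~\ref{lem:left} and~\ref{lem:right} leave the single term $c_\lambda(P)$. Nonnegativity follows from Lemma~\ref{lem:CM}.
\end{proof}

\section{A realization theorem for Cohen-Macaulay lattices}\label{sec:realization}
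To show that Theorem~\ref{the:rules} is best possible we need many flag-symmetric posets. Since symmetry is a system of equations on $\beta_P$, we must realize flag $h$-vectors exactly. Keep $2\leq k\leq n$ fixed, and let $\cA$ be the collection of nonempty subsets of $[n-1]$ that do not contain $k$ consecutive integers.

\begin{theorem}\label{the:realization}
Let $u,v\in\bZ^{\cA}$, with $u(S)>0$ for all $S\in\cA$. For every sufficiently large integer $N$ there is a $k$-bounded Cohen-Macaulay lattice $L$ of rank $n$ such that
$$\beta_L(S)=Nu(S)+v(S)\qquad\text{for all }S\in\cA.$$
\end{theorem}

\begin{remark}
We will approximate the coordinate directions by letting a parameter tend to infinity, much as with the limit posets of Billera and Hetyei \cite{BilleraHetyei}. The further step needed here is to add the approximations together inside one Cohen-Macaulay lattice.
\end{remark}

All our lattices are built by one operation. Let $L$ be a lattice with a saturated chain $p_0\lessdot\cdots\lessdot p_r$. Let $K$ be a graded lattice of rank $r$, and identify a maximal chain of $K$ with $p_0,\ldots,p_r$. For $w\in K$, let $w^-$ be the greatest $p_j$ with $p_j\leq w$, and let $w^+$ be the least $p_j$ with $p_j\geq w$. We order $L\cup K$ by keeping the orders of $L$ and $K$ and setting, for $x\in L$ and $w\in K$,
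$$x\leq w\iff x\leq w^-,\qquad w\leq x\iff w^+\leq x.$$
This is a partial order, and its cover relations are those of $L$ together with those of $K$. We say that it is obtained by \emph{grafting} $K$ along $p_0,\ldots,p_r$. The elements of $K\setminus\{p_0,\ldots,p_r\}$ are called \emph{new}.

\begin{lemma}\label{lem:graft}
Suppose that $L$ is a $k$-bounded Cohen-Macaulay lattice of rank $n$, that $K$ is a Cohen-Macaulay lattice of rank $r$ with $2\leq r\leq k$, and that $p_j$ covers only $p_{j-1}$ in $L$ for $1\leq j\leq r-2$. Then $L'=L\cup K$ is a $k$-bounded Cohen-Macaulay lattice of rank $n$.
\end{lemma}

\begin{proof}
We first check that joins exist. If $w\in K$ lies above $x,x'\in L$ then so does $w^-$, so joins in $L$ remain joins in $L'$. If $x\in L$ lies above $w,w'\in K$, then it lies above the larger of $w^+$ and $w'^+$, and hence above $w\vee_K w'$. So joins in $K$ also remain joins. Now let $x\in L$ and $w\in K$. There are two cases.

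If $x\not\leq w^+$, then any common upper bound $z\in K$ has $z^-\geq x$, and therefore $z^->w^+$. Thus every common upper bound lies above $x\vee_L w^+$, which is the join. If $x\leq w^+$, let $p_j$ be the least element of the chain with $p_j\geq x$. Every common upper bound in $K$ lies above $p_j\vee_K w$. So does every common upper bound in $L$, because $w^+\geq p_j\vee_K w$. Hence $L'$ is a lattice.

Next, for $2\leq j\leq r$ define the subposets
\begin{align*}
Q_j&=[\bottom,p_0]_L\cup[p_0,p_j]_K\cup[p_j,\tp]_L,\\
Q_j'&=[\bottom,p_0]_L\cup[p_0,p_{j-1}]_K\cup[p_j,\tp]_L.
\end{align*}
Both are vertical sums of intervals of $L$ and $K$, so both are Cohen-Macaulay of rank $n$. They are also $k$-bounded. Indeed, an interval of a vertical sum either lies in one summand, or has an interior element comparable to all its other elements, in which case its M\"obius function vanishes.

Define the \emph{index} of a chain of $L'$ to be $1$ if it has no new element, and to be $j$ if its greatest new element $w$ has $w^+=p_j$. In the second case $j\geq 2$, and we claim that the chain lies in $Q_j$. Its new elements lie in $[p_0,p_j]_K$, and its elements above $w$ lie in $[p_j,\tp]_L$. Its remaining elements lie in $[\bottom,w^-]_L$. As $w^-\leq p_{r-2}$, the hypothesis on covers puts them in $[\bottom,p_0]_L$ or among $p_1,\ldots,p_{j-1}$. This proves the claim.

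Every chain of $Q_j$ has index at most $j$, and those of smaller index are exactly the chains of $Q_j'$. So if $\Delta_j$ is the complex of chains of index at most $j$, then
$$\Delta_j=\Delta_{j-1}\cup\Delta(Q_j),\qquad \Delta_{j-1}\cap\Delta(Q_j)=\Delta(Q_j').$$
Since $\Delta_1=\Delta(L)$ and $\Delta_r=\Delta(L')$, Lemma~\ref{lem:CM}(4) shows that $L'$ is Cohen-Macaulay of rank $n$. Counting chains gives
$$\beta_{L'}=\beta_L+\sum_{j=2}^r(\beta_{Q_j}-\beta_{Q_j'}),$$
so $L'$ is $k$-bounded by Lemma~\ref{lem:bounded}.
\end{proof}

Let $B_r$ denote the Boolean lattice of rank $r$. The hypothesis on covers is vacuous for $r=2$, so $B_2$ may be grafted along any saturated chain of length two. We already have enough for a small counterexample to Stanley's conjecture.

\begin{example}\label{ex:counter}
Start with the chain $\bottom\lessdot x\lessdot y\lessdot z\lessdot\tp$ and proceed as follows.
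\begin{enumerate}
\item Graft $B_3$ along $\bottom,x,y,z$.
\item Graft $B_2$ along $x,y,z$, and call the new element $y'$.
\item Graft $B_3$ along $x,y',z,\tp$.
\item Graft $B_2$ four times along $\bottom,x,y$ and four times along $y',z,\tp$.
\end{enumerate}
By Lemma~\ref{lem:graft} the result is a $3$-bounded Cohen-Macaulay lattice $L$. Its rank sizes are $1,7,6,7,1$.

The three elements of rank $2$ in the first $B_3$ cover $6$, $2$ and $2$ atoms, and are covered only by $z$. The three in the second $B_3$ cover only $x$, and are covered by $6$, $2$ and $2$ coatoms. The coatom $z$ lies above all seven atoms, while $x$ is the only atom below each of the other six coatoms. Hence $\alpha_L(S)=13$ whenever $|S|=2$, and there are $20$ maximal chains. Thus $L$ is flag-symmetric, and in terms of the monomial symmetric functions $m_\lambda$,
\begin{align*}
F_L&=m_{(4)}+7m_{(3,1)}+6m_{(2,2)}+13m_{(2,1,1)}+20m_{(1,1,1,1)}\\
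&=s_{(4)}+6s_{(3,1)}-s_{(2,2)}+s_{(2,1,1)}.
\end{align*}
\end{example}

We now describe the lattices to be grafted in general. Let $r\geq 2$. For a prime $\theta$ let $V_r(\theta)$ be the lattice of subspaces of $\mathbb{F}_\theta^r$, and let $V_r(1)=B_r$. In both cases $V_r(\theta)$ is modular, and $|\mu(\bottom,\tp)|=\theta^{\binom{r}{2}}$. Fix a maximal chain $p_0\lessdot\cdots\lessdot p_r$, and define the \emph{core} to be
$$C=\{x\in V_r(\theta)\mid x\not\leq p_{r-1}\text{ and }x\not\geq p_1\}.$$
For $t\geq 0$, let $V_r(\theta,t)$ be obtained by replacing $C$ with $t$ copies of itself. Each copy is related to the elements outside $C$ as $C$ was, and elements of different copies are incomparable. This is a partial order, because any element between two elements of $C$ belongs to $C$.

\begin{lemma}\label{lem:core}
For every $t\geq 0$ the poset $V_r(\theta,t)$ is a Cohen-Macaulay lattice of rank $r$. In $V_r(\theta,0)$ we have $\mu(\bottom,\tp)=0$.
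\end{lemma}

\begin{proof}
The poset $V_r(\theta,0)=[p_0,p_{r-1}]\cup[p_1,p_r]$ is a sublattice of $V_r(\theta)$ containing a maximal chain. Hence it is modular of rank $r$, and so it is Cohen-Macaulay. All of its atoms lie weakly below $p_{r-1}$, so $\tp$ is not a join of atoms and $\mu(\bottom,\tp)=0$.

For $t\geq 1$, the order complex of $V_r(\theta,t)$ consists of $t$ copies of $\Delta(V_r(\theta))$ glued along $\Delta(V_r(\theta,0))$. It is Cohen-Macaulay by Lemma~\ref{lem:CM}(4). Two elements in one copy of $V_r(\theta)$ keep their join, since either that join lies in $V_r(\theta,0)$ or they have no common upper bound in another copy of $C$. If $x$ and $y$ lie in different copies of $C$, then all their common upper bounds lie in $[p_1,p_r]$. Their join is therefore $x\vee y\vee p_1$, computed in $V_r(\theta)$.
\end{proof}

A \emph{run} of $S\in\cA$ is a maximal set of consecutive integers in $S$. We write it as $\{a+1,\ldots,a+r-1\}$, so that $2\leq r\leq k$. Given a maximal chain $p_0\lessdot\cdots\lessdot p_n$ of a lattice, to \emph{decorate it with $(S,\theta,t)$} is to graft one lattice along $p_a,\ldots,p_{a+r}$ for each run, using the fixed maximal chain of that lattice. We graft $V_r(\theta,t)$ for the run containing $\max S$, and $V_r(\theta)$ for every other run.

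Decorating a bare chain in this way gives a vertical sum, which we denote by $G(S,\theta,t)$. Set
$$g_{S,\theta}=\beta_{G(S,\theta,1)}-\beta_{G(S,\theta,0)},$$
and let $\delta(S)$ be the sum of $\binom{r}{2}$ over the runs of $S$.

\begin{lemma}\label{lem:increments}
We have $g_{S,\theta}(T)=0$ unless $\varnothing\neq T\subseteq S$, and $g_{S,\theta}(S)=\theta^{\delta(S)}$. For $T\subsetneq S$ we have $g_{S,\theta}(T)=O(\theta^{\delta(S)-1})$ as $\theta\to\infty$.
\end{lemma}

\begin{proof}
The poset $G(S,\theta,t)$ has just one element of each rank outside $S$. Hence its flag $h$-vector vanishes unless $T\subseteq S$, and it equals $1$ at $\varnothing$. Its flag $f$-vector factors over the runs, so its flag $h$-vector at $S$ is the product of the values $|\mu(\bottom,\tp)|$ of the grafted lattices. This product is $\theta^{\delta(S)}$ for $t=1$, and is $0$ for $t=0$ by Lemma~\ref{lem:core}.

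Finally, let $U\subseteq T\subsetneq S$. The number of chains of $G(S,\theta,1)$ with rank set $U$ is a product of Gaussian multinomial coefficients, one for each run. Each has degree at most $\binom{r}{2}$ in $\theta$, with equality only when $U$ contains the whole run. So the product has degree less than $\delta(S)$. It also bounds the number of such chains in $G(S,\theta,0)$, and the estimate follows.
\end{proof}

It remains to add the vectors $g_{S,\theta}$ together. We do this by giving each of them its own maximal chain to decorate. Fix a prime $q$, and let $\mathbf{t}=(t_{S,\theta})$ be a family of nonnegative integers indexed by $\cA\times\{1,q\}$.

\begin{proposition}\label{prop:additive}
There are $k$-bounded Cohen-Macaulay lattices $L(\mathbf{t})$ of rank $n$ such that
$$\beta_{L(\mathbf{t})}=\beta_{L(\mathbf{0})}+\sum_{(S,\theta)\in\cA\times\{1,q\}}t_{S,\theta}\,g_{S,\theta}.$$
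\end{proposition}

\begin{proof}
Start with a chain of rank $n$, which we call the spine. For each pair $(S,\theta)$ we attach a separate grid to the spine, as follows. Let $i=\max S$, and name the elements of the spine
$$(0,0),(0,1),\ldots,(0,n-i),(1,n-i),\ldots,(i,n-i).$$
For $x=1,\ldots,i$ in turn, and for each $x$ for $y=n-i-1,\ldots,0$ in turn, graft $B_2$ along
$$(x-1,y)\lessdot(x-1,y+1)\lessdot(x,y+1)$$
and name the new element $(x,y)$. The \emph{outer chain} of the grid is the maximal chain with $p_j=(j,0)$ for $j\leq i$ and $p_j=(i,j-i)$ for $j\geq i$. Distinct outer chains meet only in $\bottom$ and $\tp$. Once all the grids are attached, each outer chain has the following properties.
\begin{enumerate}
\item For $1\leq j\leq i$, the element $p_j$ covers only $p_{j-1}$.
\item For $i\leq j<n$, the element $p_j$ is covered only by $p_{j+1}$.
\end{enumerate}

Now decorate the outer chain belonging to each pair $(S,\theta)$ with $(S,\theta,t_{S,\theta})$, and call the result $L(\mathbf{t})$. Among the elements already present, the graft for a run $\{a+1,\ldots,a+r-1\}$ adds lower covers only to elements $p_j$ with $a<j\leq a+r$. These ranges are disjoint for distinct runs. So by (1), every graft satisfies the hypothesis of Lemma~\ref{lem:graft}, and $L(\mathbf{t})$ is a $k$-bounded Cohen-Macaulay lattice of rank $n$.

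Fix $(S,\theta)$. Its outer chain and the lattices grafted along that chain form an induced subposet $G=G(S,\theta,t_{S,\theta})$. Let $z$ lie in a copy of the core in the lattice grafted for the last run. We claim that every element comparable to $z$ lies in $G$.

We have $\rho(z)\leq i$, and by (1) every element of $G$ of rank at most $i$ has all its lower covers in $G$. This deals with the elements below $z$. A saturated chain going up from $z$ stays in the same grafted lattice until it meets the outer chain. By the definition of the core we have $z\not\leq p_i$, so it meets the outer chain at $p_{i+1}$. The decoration adds no upper covers to $p_{i+1},\ldots,p_{n-1}$, so by (2) it follows the outer chain from there. This proves the claim.

Consequently no chain of $L(\mathbf{t})$ meets more than one of these $\sum t_{S,\theta}$ copies of cores. The chains meeting none of them are the chains of $L(\mathbf{0})$. Those meeting a given copy belonging to $(S,\theta)$ correspond, preserving ranks, to the chains of $G(S,\theta,1)$ that are not chains of $G(S,\theta,0)$. Counting by rank sets and passing to flag $h$-vectors gives the formula.
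\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:realization}]
We restrict all vectors to the coordinates in $\cA$. By Lemma~\ref{lem:increments}, the vector $q^{-\delta(S)}g_{S,q}$ tends to the unit vector indexed by $S$ as $q\to\infty$. Since $u$ has positive entries, we can fix a prime $q$ so large that the $g_{S,q}$ are linearly independent and
$$u=\sum_{S\in\cA}\gamma_S\,g_{S,q}\qquad\text{with every }\gamma_S>0.$$
The $g_{S,q}$ then generate a subgroup $\Lambda\subseteq\bZ^{\cA}$ of some finite index $D$, and $D\bZ^{\cA}\subseteq\Lambda$.

By the same lemma the $g_{S,1}$ are unitriangular with respect to inclusion, so they form a basis of $\bZ^{\cA}$. Hence for every $N$ we can choose integers $0\leq t_{S,1}<D$ such that
$$Nu+v-\beta_{L(\mathbf{0})}-\sum_{S\in\cA}t_{S,1}\,g_{S,1}\in\Lambda.$$
Write this vector as $\sum_S t_{S,q}\,g_{S,q}$ with $t_{S,q}\in\bZ$. Then $t_{S,q}=N\gamma_S+O(1)$ as $N\to\infty$, so every $t_{S,q}$ is positive for large $N$. By Proposition~\ref{prop:additive}, $L(\mathbf{t})$ is the required lattice.
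\end{proof}

\section{Locally self-dual Cohen-Macaulay posets}\label{sec:selfdual}
The lattice in Example~\ref{ex:counter} is not locally rank-symmetric, so the weaker versions of Stanley's conjecture need a different construction. We use the doubling operation that appears in work of Bayer and Hetyei \cite{BayerHetyei}. Let $D_n$ consist of $\bottom$, $\tp$ and the pairs $(A,\varepsilon)$, where $\varnothing\subsetneq A\subsetneq[n]$ and $\varepsilon\in\{1,2\}$. We set $(A,\varepsilon)<(A',\varepsilon')$ if and only if $A\subsetneq A'$.

\begin{theorem}\label{the:selfdual}
The poset $D_n$ is Cohen-Macaulay, flag-symmetric and locally self-dual. For every $n\geq 8$ the function $F_{D_n}$ is not Schur positive.
\end{theorem}

As is usual for binomial posets, the Schur coefficients come from a specialization. Let $h_j$ and $e_j$ be the complete homogeneous and elementary symmetric functions. Let $\varphi$ be the ring homomorphism on symmetric functions with $\varphi(h_j)=2/j!$ for $j\geq 1$.

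\begin{lemma}\label{lem:double}
The poset $D_n$ is flag-symmetric, and $c_\lambda(D_n)=\frac{n!}{2}\varphi(s_\lambda)$. In particular, $c_{(2,2,2,2)}(D_8)=-196$.
\end{lemma}

\begin{proof}
The number of chains from $\bottom$ to $\tp$ whose steps have ranks $\gamma_1,\ldots,\gamma_m\geq 1$ is
$$2^{m-1}\frac{n!}{\gamma_1!\cdots\gamma_m!}=\frac{n!}{2}\varphi(h_{\gamma_1}\cdots h_{\gamma_m}).$$
This does not depend on the order of the steps, so $F_{D_n}$ is symmetric. The bases $m_\lambda$ and $h_\lambda$ are dual for the Hall inner product. Therefore $\langle F_{D_n},f\rangle=\frac{n!}{2}\varphi(f)$ for every symmetric function $f$ that is homogeneous of degree $n$, and we may take $f=s_\lambda$.

Next,
$$\sum_{j\geq 0}\varphi(e_j)z^j=\frac{1}{2\exp(-z)-1}=1+2z+3z^2+\frac{13}{3}z^3+\frac{25}{4}z^4+\frac{541}{60}z^5+\cdots.$$
The dual Jacobi-Trudi identity gives $s_{(2,2,2,2)}=e_4^2-e_3e_5$, so
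$$\varphi(s_{(2,2,2,2)})=\frac{625}{16}-\frac{7033}{180}=-\frac{7}{720}.$$
Multiplying by $8!/2=20160$ yields $-196$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:selfdual}]
Every interval of rank $j\geq 1$ in $D_n$ is isomorphic to $D_j$, and $D_j$ is self-dual by complementation of subsets. Hence $D_n$ is locally self-dual.

Let $P$ be a Cohen-Macaulay poset and let $z\in P\setminus\{\bottom,\tp\}$. Adjoin an element that is incomparable to $z$ and otherwise has the same relations as $z$. This attaches to $\Delta(P)$ a cone over the link of $z$, along that link. By Lemma~\ref{lem:CM}(3) and (4) the result is Cohen-Macaulay. Doing this once for each element of $B_n\setminus\{\bottom,\tp\}$ produces $D_n$, which is therefore Cohen-Macaulay.

Finally, for $n\geq 2$ the coefficient of $x_1^1$ in $F_{D_n}$ is $2nF_{D_{n-1}}(x_2,x_3,\ldots)$. The coefficient of $x_1^1$ in a Schur function is a sum of Schur functions in $x_2,x_3,\ldots$. So if $F_{D_n}$ were Schur positive for some $n\geq 8$ then $F_{D_8}$ would be too, contradicting Lemma~\ref{lem:double}.
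\end{proof}

\section{The classification of nonnegative Schur coefficients}\label{sec:classification}
We now combine the rules of Section~\ref{sec:rules} with the lattices of Section~\ref{sec:realization}. Again fix $2\leq k\leq n$. One more proposition is needed. Like the canonical filling used for the classification in \cite{BTvW}, it supplies a summand that is always present.

\begin{proposition}\label{prop:cyclic}
Every $S\in\cA$ is the ascent set of a Yamanouchi word of length $n$ whose content is $k$-flat.
\end{proposition}

\begin{proof}
Cut the positions $1,\ldots,n$ into blocks after each element of $[n-1]\setminus S$. The block lengths $\gamma_1,\ldots,\gamma_m$ are at most $k$. Deal out the terms of the periodic sequence
$$2,3,\ldots,k,2,3,\ldots,k,\ldots$$
in order, giving $\gamma_1-1$ terms to the first block, $\gamma_2-1$ to the second, and so on. The terms given to any one block are distinct. Fill each block with a $1$ followed by its terms in increasing order, and call the resulting word $w$. Each block increases strictly and starts with $1$, so $\Asc(w)=S$.

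Let $\nu_i$ be the number of letters $i$ in a prefix consisting of whole blocks. Because the letters are dealt cyclically, $\nu_2\geq\cdots\geq\nu_k\geq\nu_2-1$. Each block has one $1$ and at most one $2$, so $\nu_1\geq\nu_2$. Thus $\nu$ is a $k$-flat partition, and this applies in particular to all of $w$.

Now take a prefix that ends inside a block, and compare the letters $i$ and $i+1$. If the prefix contains a letter $i+1$ from that block, then both counts equal their values at the end of the block. If it does not, then the count of $i+1$ equals its value at the start of the block, and the count of $i$ has not decreased. In either case there are at least as many letters $i$ as letters $i+1$. Hence $w$ is Yamanouchi.
\end{proof}

\begin{example}
Let $k=4$, $n=9$ and $S=\{1,2,4,5,8\}$. The blocks have lengths $3,3,1,2$, and we obtain $w=123\,124\,1\,13$, of content $(4,2,2,1)$.
\end{example}

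We arrive at our main theorem.

\begin{theorem}\label{the:classification}
Let $2\leq k\leq n$, and let $\lambda\vdash n$ have at most $k$ parts. Then $c_\lambda(P)\geq 0$ for every $k$-bounded flag-symmetric Cohen-Macaulay poset $P$ of rank $n$ if and only if $\lambda_2\leq\lambda_k+1$.

Moreover, choose any integer $b_\lambda$ for each $\lambda\vdash n$ with at most $k$ parts and $\lambda_2>\lambda_k+1$. Then there is a $k$-bounded flag-symmetric Cohen-Macaulay lattice $L$ of rank $n$ with $c_\lambda(L)=b_\lambda$ for all these $\lambda$.
\end{theorem}

\begin{proof}
If $\lambda_2\leq\lambda_k+1$ then $c_\lambda(P)\geq 0$ by Theorem~\ref{the:rules}. The converse follows from the second assertion, which we now prove. Define integers $u(S)$ and $v(S)$ by
$$\sum_{\substack{\nu\vdash n\text{ is $k$-flat}\\ \nu\neq(n)}}s_\nu=\sum_S u(S)\cF_S,\qquad \sum_\lambda b_\lambda s_\lambda=\sum_S v(S)\cF_S.$$
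Every word that contributes to these sums through Equation~\eqref{eq:gessel} has its letters in $[k]$, starts with $1$, and is not constant. Its ascent set therefore lies in $\cA$, so $u$ and $v$ vanish outside $\cA$. For $S\in\cA$, the word of Proposition~\ref{prop:cyclic} has content different from $(n)$, so $u(S)>0$.

Let $L$ be the lattice given by Theorem~\ref{the:realization} for some large $N$. We have $\beta_L(\varnothing)=1$, and by Lemma~\ref{lem:bounded} the vector $\beta_L$ vanishes on all nonempty sets outside $\cA$. Since $\cF_\varnothing=s_{(n)}$, it follows that
$$F_L=s_{(n)}+N\sum_{\substack{\nu\vdash n\text{ is $k$-flat}\\ \nu\neq(n)}}s_\nu+\sum_\lambda b_\lambda s_\lambda.$$
So $L$ is flag-symmetric and has the required coefficients.
\end{proof}

Our last corollary records where Stanley's conjecture holds. It also shows that rank-unimodality, which Schur positivity would imply, fails in an arbitrary way.

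\begin{corollary}\label{cor:stanley}
Let $2\leq k\leq n$. The function $F_P$ is Schur positive for every $k$-bounded flag-symmetric Cohen-Macaulay poset $P$ of rank $n$ if and only if $k=2$ or $n\leq 3$.

If $k\geq 3$ and $n\geq 4$, then for any integers $b_2,\ldots,b_{\lfloor n/2\rfloor}$ there is a $k$-bounded flag-symmetric Cohen-Macaulay lattice of rank $n$ whose rank sizes $W_j$ satisfy $W_j-W_{j-1}=b_j$ for $2\leq j\leq n/2$.
\end{corollary}

\begin{proof}
If $k=2$ or $n\leq 3$, then every partition of $n$ with at most $k$ parts is $k$-flat. Schur positivity follows from Lemma~\ref{lem:bounded} and Theorem~\ref{the:rules}.

If $k\geq 3$ and $n\geq 4$, then the partitions $(n-j,j)$ with $2\leq j\leq n/2$ are not $k$-flat. By Theorem~\ref{the:classification} their coefficients can be prescribed, and in particular can be negative. Since $s_{(n-j,j)}=h_{n-j}h_j-h_{n-j+1}h_{j-1}$, these coefficients are $c_{(n-j,j)}(L)=W_j-W_{j-1}$.
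\end{proof}

\end{document}
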